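\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\HM}{\mathbb H_M}
\newcommand{\Hs}{\mathcal H_s}
\newcommand{\Hp}{\mathbb H_+}
\newcommand{\Hm}{\mathbb H_-}
\newcommand{\Id}{\mathrm{Id}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title[Inverses of discrete rough Hilbert transforms]{A short proof of the inversion theorem for truncated discrete rough Hilbert transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Paluszynski and Zienkiewicz described the resolvent of the truncated Hilbert transform along $[m^\alpha]$, and showed that their condition on the truncation is sharp. We give short proofs of both statements, valid for $1<\alpha\le\frac54$. The resolvent is obtained from an explicit approximate inverse and a Neumann series in $\ell^1$.
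\end{abstract}
\maketitle

\section{Introduction}

Fix $1<\alpha\le\frac54$ and $0<\theta<1$. Let $\varphi_s\in C_c^\infty(\frac12,2)$, $s=1,2,4,\dots$, be complex valued functions whose derivatives of each order $k\ge0$ are bounded uniformly in $s$. The truncated rough Hilbert transform on $\mathbb Z$ is
\[
\HM=\sum_{M^\theta\le s\le M}\Hs,\qquad
\Hs f(x)=\sum_{m>0}\varphi_s\Big(\frac{m^\alpha}{s}\Big)\frac{f(x-[m^\alpha])-f(x+[m^\alpha])}{m}.
\]
Here and below $s$ and $t$ denote dyadic integers, and a convolution operator and its kernel are denoted by the same letter.

Christ \cite{C} proved that certain algebras of rough singular integrals on $\mathbb R^d$ are closed under inversion in $L^2$. Paluszynski and Zienkiewicz \cite{PZ1} found a discrete counterpart of this fact. For $\alpha\le1+\frac1{1000}$, and with unspecified bounded coefficients of $\Id$ and $\HM$, the following is their main theorem.

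\begin{theorem}\label{main}
Let $\alpha-1<\theta<1$. For every $C_I$ there are $M_1$ and $C_1$ with the following property. If $M\ge M_1$, $\lambda\in\mathbb C$ and
\begin{equation}\label{hyp}
\|(\lambda\,\Id+\HM)^{-1}\|_{\ell^2\to\ell^2}\le C_I,
\end{equation}
then
\begin{equation}\label{rep}
(\lambda\,\Id+\HM)^{-1}=\lambda_I\,\Id+\beta_I\,\HM+K,
\end{equation}
where $\lambda_I=\lambda^{-1}$, $\beta_I=-\lambda^{-2}$, and $K$ is a Calder\'on--Zygmund kernel:
\begin{equation}\label{est}
|\lambda_I|+|\beta_I|+\|K\|_{\ell^2\to\ell^2}+\|K\|_{CZ}\le C_1,
\end{equation}
\[
\|K\|_{CZ}=\sup_y\sum_{|x|\ge2|y|}|K(x-y)-K(x)|.
\]
The threshold $\alpha-1$ cannot be lowered, in the sense of Theorem \ref{sharp} below.
\end{theorem}

The interest of \eqref{rep} is that it reduces the weak type $(1,1)$ of the inverse to that of $\HM$. For the latter, when $\alpha\le1+\frac1{1000}$, see the Appendix of \cite{PZ2}.

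The proof in \cite{PZ1} follows Christ's scheme. It constructs a Banach algebra of kernels for each $M$ and establishes a mixed-norm inequality for products. This rests on H\"older regularity of $\Hs*\Hs$ away from the origin, obtained from the estimates of Urban and Zienkiewicz \cite{UZ} together with a further equidistribution argument and the divisor bound. The sequel \cite{PZ2} elaborates the same method, and we know of no other proof.

We use neither these algebras nor any regularity of $\Hs*\Hs$. We write $\HM=S+E$, where $S$ is an ordinary truncated Hilbert transform, and show that $S*E$ and $E*E$ are \emph{small in $\ell^1$}. A one-line computation then shows that $(\lambda\,\Id+S)^{-1}-\lambda^{-2}E$ inverts $\lambda\,\Id+\HM$ up to an error small in $\ell^1$. The arithmetic input is one bound for $\widehat E$ and one elementary upper bound for the number of solutions of $[m^\alpha]-[n^\alpha]=x$.

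Both inputs are of a known kind, and we include their proofs. The first is the classical computation for Piatetski-Shapiro sequences; compare Mirek \cite[Section 3]{M}. The second is the easy case of an estimate of \cite{UZ}; compare \cite[Lemma 5.1]{M}. A splitting into a smooth part and a part with small multiplier is also used in \cite{PZ3}. From \cite{PZ1} we take the idea of estimating a product of two blocks in $\ell^2$ by pairing their autocorrelations, and the design of the counterexample. The proof of \eqref{rep} and \eqref{est} quotes only two textbook facts, which are stated in Section \ref{sec:proof}.

\section{Main Theorem}

Put $\gamma=1/\alpha\in[\frac45,1)$ and $e(u)=e^{2\pi iu}$. Products of kernels are convolutions, $\|T\|_p$ is the $\ell^p$ norm of the kernel $T$, and $\widehat T(\xi)=\sum_xT(x)e(-x\xi)$. Thus $\|T\|_{\ell^2\to\ell^2}=\|\widehat T\|_\infty$. Constants implied by $\lesssim$, $\simeq$ and $O$ may depend on $\alpha$, $\theta$, $C_I$ and the bounds for the $\varphi_s$, but not on $M$, $s$, $t$ or $\lambda$. We assume $M\ge2$; for smaller $M$ the sum defining $\HM$ has at most one term.

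\begin{definition}
The smooth and the rough parts of $\Hs$ are the kernels
\[
S_s(x)=\frac{\gamma}{x}\,\varphi_s\Big(\frac{|x|}{s}\Big),\quad S_s(0)=0,\qquad\text{and}\qquad E_s=\Hs-S_s.
\]
Their sums over $M^\theta\le s\le M$ are denoted by $S$ and $E$, so that $\HM=S+E$. A kernel $T$ is called standard if
\[
\|\widehat T\|_\infty\lesssim1,\qquad |T(x)|\lesssim\frac1{1+|x|},\qquad |T(x+1)-T(x)|\lesssim\frac1{1+x^2}.
\]
\end{definition}

The kernels $\Hs$, $S_s$, $E_s$ are odd, are supported in $[-2s,2s]$, and have bounded $\ell^1$ norms. In particular $\|E\|_1\lesssim\log M$. The two halves of Theorem \ref{main} have the following more precise forms.

\begin{theorem}\label{expansion}
Let $\theta>\alpha-1$. If $M\ge M_1(C_I)$ and \eqref{hyp} holds, then $|\lambda|\ge1/C_I$, the kernels $S$ and $R=(\lambda\,\Id+S)^{-1}$ are standard, and
\[
(\lambda\,\Id+\HM)^{-1}=R-\lambda^{-2}E+L,\qquad \|L\|_1\lesssim M^{-\epsilon},
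\]
where $\epsilon=\epsilon(\alpha,\theta)>0$.
\end{theorem}

\begin{theorem}\label{sharp}
Let $\theta<\alpha-1$. One can choose the functions $\varphi_s$, a circle $\Gamma\subset\mathbb C$ and a sequence $M_l\to\infty$ so that \eqref{hyp} holds with $C_I=1$ for all $M$ and all $\lambda\in\Gamma$, while
\[
\sup_{\lambda\in\Gamma}\|(\lambda\,\Id+\mathbb H_{M_l})^{-1}\delta_0\|_{\ell^{1,\infty}}\gtrsim\log M_l.
\]
In particular the inverses are not of weak type $(1,1)$ uniformly in $M$ and $\lambda\in\Gamma$.
\end{theorem}

Theorem \ref{expansion} gives \eqref{rep} with $K=K_0+L$, where
\[
K_0=R-\lambda^{-1}\Id+\lambda^{-2}S
\]
is standard. We have $|K_0(x-y)-K_0(x)|\lesssim|y|/x^2$ for $|x|\ge2|y|>0$, so $\|K_0\|_{CZ}\lesssim1$. Also $\|L\|_{\ell^2\to\ell^2}+\|L\|_{CZ}\le3\|L\|_1$. This is \eqref{est}.

\medskip
\noindent{\bf Remarks.}
(i) Theorem \ref{sharp} also rules out \eqref{rep} and \eqref{est}, with any coefficients. Indeed, $K$ would be of weak type $(1,1)$ by the Calder\'on--Zygmund theorem, and $\|\HM\delta_0\|_{\ell^{1,\infty}}\lesssim1$ because $|\HM(\pm[m^\alpha])|\lesssim1/m$.

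(ii) Theorem \ref{main} remains true for $\theta=\alpha-1$, a case not covered in \cite{PZ1}. For $\theta>\alpha-1$ the kernel $K$ also satisfies mean square size and H\"older bounds of the kind built into the algebras of \cite{PZ1}. Both supplements are proved at the end of Section \ref{sec:lemmas}.

\medskip
We shall deduce Theorem \ref{expansion} from three properties of the splitting.

\begin{theorem}\label{split}
Let $0<\theta<1$.
\begin{enumerate}[\rm(a)]
\item $S$ is standard, and $\|\widehat E\|_\infty\lesssim M^{-\theta/5}$.
\item If $|\lambda+\widehat S|\ge1/(2C_I)$ everywhere, then $R=(\lambda\,\Id+S)^{-1}$ is standard and $\|R\|_1\lesssim\log M$.
\item If $\theta>\alpha-1$, then $\|SE\|_1+\|E^2\|_1\lesssim M^{-\eta}\log^2M$ for some $\eta=\eta(\alpha,\theta)>0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{expansion}]
Condition \eqref{hyp} says that $|\lambda+\widehat{\HM}|\ge1/C_I$ everywhere. Since $\widehat{\HM}(0)=0$, we get $|\lambda|\ge1/C_I$. By (a), part (b) applies for large $M$. Put
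\[
P=R-\lambda^{-2}E,\qquad\text{so that}\quad\|P\|_1\lesssim\log M.
\]
Using $R-\lambda^{-1}\Id=-\lambda^{-1}RS$ we find
\begin{equation}\label{param}
(\lambda\,\Id+S+E)P=\Id-W,\qquad W=\lambda^{-1}R\,SE+\lambda^{-2}(SE+E^2).
\end{equation}
By (b) and (c), $\|W\|_1\lesssim M^{-\eta}\log^3M$, so $\|W\|_1\le\frac12$ for large $M$. The inverse of $\lambda\,\Id+\HM$ is therefore $P+L$, where $L=P\sum_{k\ge1}W^k$, and
\[
\|L\|_1\le2\|P\|_1\|W\|_1\lesssim M^{-\eta}\log^4M.\qedhere
\]
\end{proof}

\section{Lemmas}\label{sec:lemmas}

This section contains the proof of Theorem \ref{split}. Write $\Hs(x)=\mu_s(x)-\mu_s(-x)$, where
\[
\mu_s=\sum_{m>0}\frac1m\,\varphi_s\Big(\frac{m^\alpha}s\Big)\,\delta_{[m^\alpha]}.
\]
Only $m\in[s^\gamma/2,2s^\gamma]$ contribute, and the points $[m^\alpha]$ are distinct. Hence
\begin{equation}\label{size}
\|\mu_s\|_2^2+\|E_s\|_2^2\lesssim s^{-\gamma}.
\end{equation}
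The cancellation in $E_s$ is expressed by the first lemma, proved in Section \ref{sec:proof}.

\begin{lemma}\label{cancel}
We have $\displaystyle\sup_y\Big|\sum_{x\le y}E_s(x)\Big|\lesssim s^{-\gamma}$ and $\|\widehat{E_s}\|_\infty\lesssim s^{-1/5}$.
\end{lemma}

\begin{lemma}\label{count}
Let $N\ge1$ and $0<|x|\le4N$. The equation $[m^\alpha]-[n^\alpha]=x$ has $O(N^{2-\alpha})$ solutions in integers $m,n\in[N/4,4N]$.
\end{lemma}

\begin{proof}
By symmetry let $x\ge1$, so that $m=n+h$ with $h\ge1$. The number $g_h(n)=(n+h)^\alpha-n^\alpha$ is at least $1$ and differs from $x$ by less than $1$. Thus $x\simeq g_h(n)\simeq hN^{\alpha-1}$, that is, $h\simeq h_0:=xN^{1-\alpha}$. This leaves $O(h_0)$ values of $h$. For each of them $g_h'\simeq h_0N^{\alpha-2}$ on $[N/4,4N-h]$, so $|g_h(n)-x|<1$ for $O(1+N^{2-\alpha}/h_0)$ integers $n$ in this interval. The total is $O(h_0+N^{2-\alpha})$, and $h_0\le4N^{2-\alpha}$.
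\end{proof}

\begin{lemma}\label{products}
We have
\begin{align}
(s+t)^{1/2}\|S_tE_s\|_2&\lesssim s^{1-\gamma}t^{-1}&&\text{for all }s,t,\label{SE}\\
s\,\|E_sE_t\|_2^2&\lesssim s^{1-\gamma}t^{-\gamma}+t^{-1/10}&&\text{for }t\le s.\label{EE}
\end{align}
\end{lemma}

\begin{proof}
Summation by parts gives $S_t*E_s=D*V$, where $D(x)=S_t(x)-S_t(x-1)$ and $V(y)=\sum_{x\le y}E_s(x)$. The kernel $D$ is $O(t^{-2})$ and is supported on $O(t)$ points. The kernel $V$ is $O(s^{-\gamma})$ by Lemma \ref{cancel}, and is supported in $[-2s,2s]$ since $E_s$ is odd. Hence
\[
|S_t*E_s|\lesssim t^{-2}s^{-\gamma}\min(s,t)\simeq\frac{s^{1-\gamma}}{t}\cdot\frac1{s+t}
\]
on a support of size $O(s+t)$. This proves \eqref{SE}.

Now let $t\le s$. By \eqref{SE}, $s\|S_sE_t\|_2^2\lesssim t^{-2\gamma}$. Since $E_t$ is odd, $\|\Hs E_t\|_2\le2\|\mu_sE_t\|_2$. So it is enough to prove \eqref{EE} with $\mu_s$ in place of $E_s$. Put $N=s^\gamma$. If $t>N$, then \eqref{size} and Lemma \ref{cancel} give
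\[
s\|\mu_sE_t\|_2^2\le s\|\mu_s\|_2^2\|\widehat{E_t}\|_\infty^2\lesssim N^{\alpha-1}t^{-2/5}\le t^{1/4-2/5}\le t^{-1/10}.
\]
If $t\le N$, let $F=\mu_s*\mu_s^*$ and $G=E_t*E_t^*$, where $f^*(x)=\overline{f(-x)}$. Then $G$ is supported in $[-4t,4t]$. At the nonzero points of this interval Lemma \ref{count} gives $|F|\lesssim N^{-2}N^{2-\alpha}=1/s$. Separating the term $x=0$, we obtain
\[
s\|\mu_sE_t\|_2^2=s\sum_xF(x)G(-x)\lesssim s\|\mu_s\|_2^2\|E_t\|_2^2+\|G\|_1.
\]
The first term is $O(s^{1-\gamma}t^{-\gamma})$ by \eqref{size}. For the second, by the Cauchy--Schwarz inequality and Plancherel's theorem,
\[
\|G\|_1\lesssim t^{1/2}\|G\|_2\le t^{1/2}\|\widehat{E_t}\|_\infty\|E_t\|_2\lesssim t^{(1-\gamma)/2-1/5}\le t^{-1/10}.\qedhere
\]
\end{proof}

The last lemma is the usual kernel estimate for Mikhlin multipliers.

\begin{lemma}\label{smooth}
Let $T=S$, or let $T=(\lambda\,\Id+S)^{-1}$ where $|\lambda+\widehat S|\ge1/(2C_I)$. Then $T$ is standard, and $|T(x)|\lesssim M^2/x^2$ for $x\ne0$.
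\end{lemma}

\begin{proof}
Let $|\xi|\le\frac12$ and $0\le k\le3$. The trivial bound and four summations by parts give $|\partial_\xi^k\widehat{S_s}(\xi)|\lesssim s^k(1+s|\xi|)^{-4}$, and oddness gives $|\widehat{S_s}(\xi)|\lesssim s|\xi|$. Summing over $s$ we get, for $T=S$,
\begin{equation}\label{mikhlin}
|\partial_\xi^k\widehat T(\xi)|\lesssim\min(M,|\xi|^{-1})^k.
\end{equation}
By the chain rule \eqref{mikhlin} also holds for $\widehat T=1/(\lambda+\widehat S)$.

Clearly $|T(x)|\le\|\widehat T\|_\infty\lesssim1$. For $x\neq0$, split the integral $T(x)=\int_{\mathbb R/\mathbb Z}\widehat T(\xi)e(x\xi)\,d\xi$ by a smooth cutoff at $|\xi|\simeq1/|x|$. Estimate the inner part trivially, and integrate by parts three times in the outer part. This yields
\[
|T(x)|\lesssim|x|^{-1}+|x|^{-3}\int_{|\xi|\gtrsim1/|x|}|\xi|^{-3}\,d\xi\lesssim|x|^{-1}.
\]
The symbol $(e(\xi)-1)\widehat T(\xi)$ has $k$-th derivative $O(|\xi|^{1-k})$, so the same computation gives $|T(x+1)-T(x)|\lesssim x^{-2}$. Two integrations by parts without a cutoff give $|T(x)|\lesssim M^2/x^2$.
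\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Part (a) follows from Lemmas \ref{smooth} and \ref{cancel}. Part (b) follows from Lemma \ref{smooth}, on using $|R(x)|\lesssim1/(1+|x|)$ for $|x|\le M^2$ and $|R(x)|\lesssim M^2/x^2$ otherwise. For (c), note that if $M^\theta\le s,t\le M$, then
\[
s^{1-\gamma}t^{-1}\le s^{1-\gamma}t^{-\gamma}\le M^{-\gamma(\theta-\alpha+1)}.
\]
This is the only place where $\theta>\alpha-1$ is needed. With $2\eta=\min\{\gamma(\theta-\alpha+1),\theta/10\}$, Lemma \ref{products} gives
\begin{equation}\label{pair}
\|S_tE_s\|_2+\|E_tE_s\|_2\lesssim M^{-\eta}(s+t)^{-1/2}.
\end{equation}
These kernels are supported on $O(s+t)$ points, so their $\ell^1$ norms are $O(M^{-\eta})$. There are $O(\log^2M)$ pairs $(s,t)$.
\end{proof}

The two remarks below are not needed for Theorem \ref{main}.

\medskip
\noindent{\bf Remark (the endpoint).}
Let $\theta=\alpha-1$. Since $1-\gamma<\theta$, \eqref{SE} still bounds $\|SE\|_1$ by a negative power of $M$. Summing geometric series in \eqref{EE} gives
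\[
\sum_{M^\theta\le t\le s\le M}s^{1/2}\|E_sE_t\|_2\lesssim1,
\]
so $\|E^2\|_1\lesssim1$. For dyadic $r\le t\le s$ we have $\|E_sE_tE_r\|_1\lesssim s^{1/2}\|E_sE_t\|_2\,r^{-1/5}$, so $\|E^3\|_1\lesssim M^{-\theta/5}$. Now add $\lambda^{-3}E^2$ to $P$ (a quadratic term is also used in \cite{PZ2}, below the threshold). In \eqref{param} this replaces the term $\lambda^{-2}E^2$ of $W$ by $-\lambda^{-3}(SE^2+E^3)$. Thus $\|W\|_1$ is again bounded by a negative power of $M$, and \eqref{rep} and \eqref{est} hold with $K=K_0+\lambda^{-3}E^2+L$.

\medskip
\noindent{\bf Remark (mean square bounds).}
Let $\theta>\alpha-1$, $\sigma=\eta/6$, and $\|f\|_*=\|(1+|x|)^{1/2+\sigma}f(x)\|_2$. Then
\[
\|f*g\|_*\lesssim\|f\|_*\|g\|_1+\|f\|_1\|g\|_*\lesssim\|f\|_*\|g\|_*.
\]
Lemma \ref{smooth} gives $\|R\|_*+\|S\|_*\lesssim M^{2\sigma}$. By \eqref{pair}, the kernels $SE$, $E^2$ and $E^3$ have norms $O(M^{\sigma-\eta}\log^3M)$; in $E^3$ the factor of smallest scale is estimated in $\ell^1$. Expanding \eqref{param} we get $\|W\|_*+\|PW\|_*\lesssim M^{-\sigma}\log^3M$. Hence $L=PW\sum_{k\ge0}W^k$ satisfies $\|L\|_*\lesssim1$ for large $M$. As $K_0$ is standard, it follows that for $1\le|h|\le s/2$
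\[
\sum_{|x|\ge s}|K(x)|^2\lesssim\frac1s,\qquad\sum_{|x|\ge s}|K(x+h)-K(x)|^2\lesssim\frac1s\Big(\frac{|h|}s\Big)^{2\sigma}.
\]

\section{Proof of Lemma \ref{cancel}}\label{sec:proof}

Let $\psi(u)=u-[u]-\frac12$. We use two classical results.

\emph{Van der Corput's test} \cite[Theorem 2.2]{GK}. If $f$ is a real $C^2$ function with $|f''|\simeq\Lambda>0$ on an interval $I$, then
\[
\Big|\sum_{x\in I\cap\mathbb Z}e(f(x))\Big|\lesssim(|I|+1)\Lambda^{1/2}+\Lambda^{-1/2}.
\]

\emph{Vaaler's approximation} (\cite{V}, \cite[Theorem A.6]{GK}). For each integer $J\ge1$ there are coefficients $|a_j|\lesssim1/|j|$ and $|c_j|\lesssim1/J$ such that, for all real $u$,
\[
\Big|\psi(u)-\sum_{1\le|j|\le J}a_je(ju)\Big|\le\sum_{|j|\le J}c_je(ju).
\]

Put $b(x)=\psi(-x^\gamma)$. For an integer $x\ge1$, the equation $[m^\alpha]=x$ means $x^\gamma\le m<(x+1)^\gamma$. The number of its solutions, which is $0$ or $1$, therefore equals
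\[
(x+1)^\gamma-x^\gamma+b(x+1)-b(x).
\]
The function $w(u)=u^{-\gamma}\varphi_s(u/s)$, extended by zero, satisfies $|w|\lesssim s^{-\gamma}$ and $|w'|\lesssim s^{-1-\gamma}$. The mass of $\mu_s$ at $[m^\alpha]$ is $w(m^\alpha)=w([m^\alpha])+O(s^{-1-\gamma})$, and
\[
w(x)\big((x+1)^\gamma-x^\gamma\big)=S_s(x)+O(s^{-2}).
\]
Consequently, with $U(x)=w(x)b(x)$, which is supported in $(s/2,2s)$,
\begin{equation}\label{tele}
E_s(x)=U(x+1)-U(x)+O(s^{-1-\gamma}),\qquad0\le x\le2s.
\end{equation}
By telescoping, the sum of $E_s$ over any interval of positive integers is $O(s^{-\gamma})$. Since $E_s$ is odd, the first assertion follows.

Oddness and \eqref{tele} also give $\|\widehat{E_s}\|_\infty\lesssim\|\widehat U\|_\infty+s^{-\gamma}$. After removing the weight $w$ by partial summation, it remains to show that
\begin{equation}\label{saw}
\Big|\sum_{x\in I}b(x)e(x\xi)\Big|\lesssim s^{\gamma-1/5}
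\end{equation}
for all real $\xi$ and all intervals $I\subset[s/2,2s]$. For $j\ne0$, van der Corput's test with $\Lambda=|j|s^{\gamma-2}$ gives, uniformly in $\xi$,
\[
\Big|\sum_{x\in I}e(x\xi-jx^\gamma)\Big|\lesssim|j|^{1/2}s^{\gamma/2}+|j|^{-1/2}s^{1-\gamma/2}.
\]
Insert Vaaler's approximation in \eqref{saw}. Apply this bound to the approximating polynomial and, with $\xi=0$, to the majorant of the error, whose constant term contributes $O(s/J)$. The left side of \eqref{saw} is then
\[
\lesssim\frac sJ+\sum_{j=1}^J\frac{j^{1/2}s^{\gamma/2}+j^{-1/2}s^{1-\gamma/2}}{j}\lesssim\frac sJ+J^{1/2}s^{\gamma/2}+s^{1-\gamma/2}.
\]
Take $J=[s^{2/5}]$. Since $\gamma\ge\frac45$, each of the three terms is $O(s^{\gamma-1/5})$. \qed

\section{A counterexample}

It remains to prove Theorem \ref{sharp}. As in \cite[Section 5]{PZ1}, we take two distant groups of scales, show that most sums of points from their supports are uniquely represented, and recover $\HM^2$ from the resolvent by a contour integral. We work with $\ell^1$ norms of kernels, so that no $\ell^p$ estimates or interpolation are needed.

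Choose $\tau$ and $\kappa$ with
\[
\theta<\tau<(1-\kappa)(\alpha-1),\qquad0<\kappa\le\tau-\theta.
\]
Fix a nonzero $\varphi\ge0$ in $C_c^\infty(\frac12,2)$ and a sequence of large numbers $M_l$ with $M_{l+1}^\theta>M_l$. Let $\varphi_s=\varphi$ if $s\in[M_l^\theta,M_l^\tau]\cup[M_l^{1-\kappa},M_l]$ for some $l$, and $\varphi_s=0$ otherwise. For $M=M_l$ we have $\HM=\Hm+\Hp$, where the two terms collect the scales in $[M^\theta,M^\tau]$ and in $[M^{1-\kappa},M]$ respectively.

For these scales $\mu_s\ge0$, and $\|\mu_s\|_1$ is a Riemann sum tending to $\int_0^\infty\varphi(u^\alpha)\,du/u$. So there is $c>0$ such that, as $l\to\infty$,
\begin{equation}\label{mass}
\|\Hm\|_1=(c+o(1))(\tau-\theta)\log M,\qquad\|\Hp\|_1=(c+o(1))\,\kappa\log M.
\end{equation}

\begin{lemma}\label{square}
For $M=M_l$ large we have $\|\HM^2\|_1\gtrsim\log^2M$.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be the supports of $\Hp$ and $\Hm$. Then $B\subset[-2M^\tau,2M^\tau]$ and $|B|\lesssim M^{\gamma\tau}$. Let $0<|d|\le4M^\tau$, $s\ge M^{1-\kappa}$ and $N=s^\gamma$, so that $|d|\le4s^{1/4}\le4N$. If $a=\pm[m^\alpha]$ lies in the support of $\Hs$ and $a+d\in A$, then $a+d=\pm[n^\alpha]$ with the same sign, and $m,n\in[N/4,4N]$. By Lemma \ref{count} there are $O(N^{2-\alpha})$ such $a$, each with $|\Hs(a)|\lesssim1/N$. Summing over $s$, we get
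\[
\sum_{a:\ a+d\in A}|\Hp(a)|\lesssim M^{-\gamma(1-\kappa)(\alpha-1)}.
\]
Call $(a,b)\in A\times B$ bad if another pair in $A\times B$ has the same sum, that is, if $a+b-b'\in A$ for some $b'\in B\setminus\{b\}$. Then
\[
\sum_{(a,b)\text{ bad}}|\Hp(a)|\,|\Hm(b)|\lesssim\|\Hm\|_1\,|B|\,M^{-\gamma(1-\kappa)(\alpha-1)}=o(1).
\]
The remaining pairs have distinct sums and satisfy $(\Hp*\Hm)(a+b)=\Hp(a)\Hm(b)$. Hence
\[
\|\Hp\Hm\|_1\ge\|\Hp\|_1\|\Hm\|_1-o(1).
\]
The kernel $\Hm^2$ is supported in $[-4M^\tau,4M^\tau]$, which does not meet $A+B$ for large $M$. Summing $|\HM^2|$ over $A+B$ and using \eqref{mass}, we conclude that
\[
\|\HM^2\|_1\ge2\|\Hp\Hm\|_1-\|\Hp\|_1^2\ge\big(c^2\kappa(2\tau-2\theta-\kappa)-o(1)\big)\log^2M.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By Theorem \ref{split}(a) there is $C_0$ such that $\|\HM\|_{\ell^2\to\ell^2}\le C_0$ for all $M$. On the circle $\Gamma=\{|\lambda|=C_0+1\}$ the series
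\[
Q_\lambda=(\lambda\,\Id+\HM)^{-1}=\sum_{k\ge0}(-\HM)^k\lambda^{-k-1}
\]
converges uniformly in operator norm. Thus $\|Q_\lambda\|_{\ell^2\to\ell^2}\le1$ and
\[
\HM^2=\frac1{2\pi i}\oint_\Gamma\lambda^2Q_\lambda\,d\lambda.
\]
The kernel $\HM^2$ is supported in $[-4M,4M]$, and the $j$-th largest value of $|Q_\lambda(x)|$ is at most $\|Q_\lambda\delta_0\|_{\ell^{1,\infty}}/j$. Therefore
\[
\|\HM^2\|_1\lesssim\sup_{\lambda\in\Gamma}\sum_{|x|\le4M}|Q_\lambda(x)|\lesssim\log M\,\sup_{\lambda\in\Gamma}\|Q_\lambda\delta_0\|_{\ell^{1,\infty}}.
\]
For $M=M_l$, Lemma \ref{square} completes the proof.
\end{proof}

\begin{thebibliography}{PZ3}

\bibitem[C]{C} M. Christ, \emph{Inversion in some algebras of singular integral operators}, Rev. Mat. Iberoamericana \textbf{4} (1988), 219--225.

\bibitem[GK]{GK} S. W. Graham and G. Kolesnik, \emph{Van der Corput's Method of Exponential Sums}, London Math. Soc. Lecture Note Ser. 126, Cambridge University Press, 1991.

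\bibitem[M]{M} M. Mirek, \emph{Weak type $(1,1)$ inequalities for discrete rough maximal functions}, J. Anal. Math. \textbf{127} (2015), 247--281; arXiv:1305.0575.

\bibitem[PZ1]{PZ1} M. Paluszynski and J. Zienkiewicz, \emph{Weak type $(1,1)$ estimates for inverses of discrete rough singular integral operators}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{19} (2019), 679--704; arXiv:1707.03597.

\bibitem[PZ2]{PZ2} M. Paluszynski and J. Zienkiewicz, \emph{On inverses of discrete rough Hilbert transforms}, arXiv:2007.14360.

\bibitem[PZ3]{PZ3} M. Paluszynski and J. Zienkiewicz, \emph{On maximal function of discrete rough truncated Hilbert transforms}, arXiv:2112.12392.

\bibitem[UZ]{UZ} R. Urban and J. Zienkiewicz, \emph{Weak type $(1,1)$ estimates for a class of discrete rough maximal functions}, Math. Res. Lett. \textbf{14} (2007), 227--237.

\bibitem[V]{V} J. D. Vaaler, \emph{Some extremal functions in Fourier analysis}, Bull. Amer. Math. Soc. (N.S.) \textbf{12} (1985), 183--216.

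\end{thebibliography}
\end{document}
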